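\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathsf E}
\providecommand{\prob}{\mathsf P}
\providecommand{\e}{\mathrm e}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A direct proof of Borell's formula on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
We fix a finite time horizon $T>0$, a probability space
$(\Omega,\mathcal A,\prob)$ with a filtration $(\mathcal F_t)_{t\leq T}$
satisfying the usual conditions, and an $(\mathcal F_t)$--Brownian motion
$B$ in $\R^n$ with $B_0=0$. The filtration may be larger than that of $B$.
A \emph{drift} is a process $U_t=\int_0^t \dot U_s\,ds$, where $\dot U$ is
progressively measurable and the energy
\[
\Vert U\Vert_{\mathbb H}^2=\int_0^T \vert\dot U_t\vert^2\,dt
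\]
is almost surely finite. Let $M$ be a Riemannian manifold of dimension $n$
on which Brownian motion does not explode, and let $(P_t)$ be its heat
semigroup, with generator $\frac12\Delta$. Let $X^U$ be the stochastic
development of $B+U$ on $M$, started from a frame at a point $x$.
The main theorem of Lehec's article~\cite[Theorem~3]{lehec} states that
\begin{equation}\label{eq:main}
\log P_T(\e^f)(x)=\sup_U J_f(U),\qquad
J_f(U)=\E\left[f(X_T^U)-\frac12\Vert U\Vert_{\mathbb H}^2\right],
\end{equation}
for every Borel function $f\colon M\to\R$ bounded from below, where $U$
ranges over all drifts. Here $J_f(U)$ is understood to be $-\infty$ when
$\E\Vert U\Vert_{\mathbb H}^2=\infty$. This is automatic for bounded $f$.
For unbounded $f$ it is the usual convention~\cite{boue-dupuis,hariya},
left implicit in~\cite{lehec}, and we shall see that~\eqref{eq:main} is
false without it.

The case $M=\R^n$ is Borell's formula~\cite{borell}. Lehec obtains the
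general case from the formula of Bou\'e and Dupuis~\cite{boue-dupuis} for
arbitrary measurable functionals on Wiener space, and that formula carries
the difficulty. The simplest proof of it that we know is Lehec's
own~\cite{lehec1}, later refined by Hariya and Watanabe~\cite{hariya}.
It uses the duality between entropy and the Laplace transform, a bound of
entropy by energy, the martingale representation theorem, the Clark--Ocone
formula, the Yamada--Watanabe theorem, and approximation by smooth
cylindrical densities. One must then write the development as a measurable
functional of $B$ and identify the value of this functional at $B+U$.
The recent method of Criens, Hartmann and Kupper~\cite{criens} for a
related $L^p$ formula also works on path space, through convex duality and
viscosity solutions.

The purpose of this article is to prove~\eqref{eq:main} with none of these
tools. We apply It\^o's formula to $F_t=\log P_{T-t}(\e^f)$ and complete a
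square. This computation is classical: it is Fleming's logarithmic
transformation~\cite{fleming}, used in Euclidean space
in~\cite{daipra,borell} and recently in~\cite[Appendix~C]{he}, and the
optimal drift it singles out is F\"ollmer's~\cite{follmer}. Lehec carries
it out along that drift in~\cite[Theorem~7]{lehec}. There he assumes that
$\e^f$ is Lipschitz and bounded away from $0$ and that the Ricci curvature
is bounded from below, so that $\nabla F$ is bounded. Our point is that the
computation proves the whole theorem, with no estimate on $\nabla F$ and no
smoothing of $f$, for two reasons.
\begin{itemize}
\item The terminal condition $F_t\to f$ is only needed along paths. It holds
along Brownian paths by martingale convergence, and adding a drift preserves
almost sure properties.
\item The upper bound $F\leq\sup f$ bounds the mean energy of the optimal
feedback up to its lifetime, and a drift of finite energy cannot cause an
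explosion.
\end{itemize}
The use of finite energy to keep a diffusion away from singularities is
familiar from the construction of Nelson processes~\cite{meyer-zheng}.
The only analytic input is the smoothness of the heat semigroup at positive
times, and Girsanov's theorem is used only to compare null sets.
The argument shows in addition that the supremum is attained for every
bounded Borel $f$. It relies on the Markov property, and does not give the
path--dependent formula of Bou\'e and Dupuis.

The proof consists of the three lemmas of Sections~\ref{sec:development}
and~\ref{sec:formula}. The last two sections are short applications.

\section{Stochastic development with a drift}
\label{sec:development}
Let $\pi\colon\mathcal O(M)\to M$ be the orthonormal frame bundle. We regard
a frame $\psi$ as a linear isometry from $\R^n$ onto $T_{\pi(\psi)}M$, with
inverse $\psi^*$. The canonical horizontal vector fields
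$\mathcal H=(\mathcal H^1,\dotsc,\mathcal H^n)$ on $\mathcal O(M)$ satisfy
\begin{equation}\label{eq:horizontal}
\mathcal H^i(h\circ\pi)(\psi)=\langle\nabla h,\psi e_i\rangle,\qquad
\sum_{i=1}^n(\mathcal H^i)^2(h\circ\pi)=(\Delta h)\circ\pi
\end{equation}
for every smooth function $h$ on $M$. Fix a frame $\phi$ and put
$x=\pi(\phi)$. The \emph{stochastic development} of $B+U$ is
$X^U=\pi(\Phi^U)$, where $\Phi^U$ solves the Stratonovich equation
\begin{equation}\label{eq:development}
d\Phi_t^U=\mathcal H(\Phi_t^U)\circ(dB_t+dU_t),\qquad \Phi^U_0=\phi .
\end{equation}
The process $X=X^0$ is Brownian motion on $M$, a Markov process with
semigroup $(P_t)$. As in~\cite{lehec}, we assume that there is no explosion
when $U=0$, so that $P_t1=1$. No other assumption is made on $M$.

Besides standard stochastic calculus we use two textbook facts.
\begin{enumerate}
\item[(A)] On a smooth manifold, a Stratonovich equation with smooth vector
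fields, driven by a continuous semimartingale, has a unique maximal adapted
solution from each starting point. Any solution up to a stopping time agrees
with it up to that time. Almost surely, the maximal solution either exists on
all of $[0,T]$, or exists on an interval $[0,\zeta)$ and is contained in no
compact set. If the driver is a Brownian motion, the law of the solution does
not depend on the filtered probability space. See~\cite[Chapter~1]{hsu}.
\item[(B)] If $h$ is bounded and Borel, then $(t,y)\mapsto P_th(y)$ is smooth
on $(0,\infty)\times M$ and $\partial_tP_th=\frac12\Delta P_th$.
See~\cite[Section~4.1]{hsu} and~\cite[Chapter~7]{grigoryan}.
\end{enumerate}

The first lemma shows in particular that the right--hand side
of~\eqref{eq:main} makes sense. Its proof is the usual stopping argument,
as in~\cite[Lemma~1]{lehec}.

\begin{lem}\label{lem:null}
For every drift $U$, the process $\Phi^U$ almost surely exists on all of
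$[0,T]$. If a Borel set $A\subset\mathcal C([0,T];M)$ contains $X$ almost
surely, then it contains $X^U$ almost surely.
\end{lem}
\begin{proof}
Let $U^k$ be $U$ stopped when $\int_0^t\vert\dot U_s\vert^2\,ds$ reaches $k$.
By the theorems of Novikov and Girsanov~\cite[Section~3.5]{karatzas},
$B+U^k$ is a Brownian motion under a probability measure equivalent to
$\prob$. Such a change of measure affects neither stochastic integrals nor
null sets, so both assertions hold for $U^k$. By~(A) we have
$\Phi^U=\Phi^{U^k}$ on the event $\{\Vert U\Vert_{\mathbb H}^2<k\}$, and the
union of these events has probability $1$.
\end{proof}

\section{Borell's formula from It\^o's formula}
\label{sec:formula}
Let $f\colon M\to\R$ be bounded and Borel. For $t<T$ and
$\psi\in\mathcal O(M)$ put
\[
F_t=\log P_{T-t}(\e^f),\qquad V(t,\psi)=\psi^*\nabla F_t(\pi(\psi))\in\R^n .
\]
Then $\inf f\leq F\leq\sup f$. By~(B), the functions $F$ and $V$ are smooth and
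\[
\partial_tF+\tfrac12\Delta F=-\tfrac12\vert\nabla F\vert^2 .
\]
Given a drift $U$, write $v_t^U=V(t,\Phi_t^U)$. Since $B+U$ has the same
quadratic covariation as $B$, It\^o's formula and~\eqref{eq:horizontal} give,
for $t<T$,
\begin{equation}\label{eq:ito}
\begin{split}
dF_t(X_t^U)
&=\langle v_t^U,dB_t+dU_t\rangle-\tfrac12\vert v_t^U\vert^2\,dt\\
&=\langle v_t^U,dB_t\rangle
+\tfrac12\left(\vert\dot U_t\vert^2-\vert\dot U_t-v_t^U\vert^2\right)dt .
\end{split}
\end{equation}
We use this identity twice.

\begin{lem}\label{lem:square}
If $\E\Vert U\Vert_{\mathbb H}^2<\infty$, then
\[
J_f(U)=\log P_T(\e^f)(x)-\frac12\,\E\int_0^T\vert\dot U_t-v_t^U\vert^2\,dt .
\]
\end{lem}
\begin{proof}
By the Markov property,
$\e^{F_t(X_t)}=\E[\e^{f(X_T)}\mid X_s,\ s\leq t]$.
Since $X_T$ is the limit of $X_t$ as $t\uparrow T$, this bounded continuous
martingale converges almost surely to $\e^{f(X_T)}$. Lemma~\ref{lem:null},
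applied to the Borel set of paths $w$ such that $F_t(w_t)\to f(w_T)$, gives
\begin{equation}\label{eq:terminal}
\lim_{t\uparrow T}F_t(X_t^U)=f(X_T^U)\quad\text{almost surely.}
\end{equation}
Let $\tau_k=\inf\{t<T\colon\vert v_t^U\vert\geq k\}\wedge(T-T/k)$. These
stopping times increase to $T$ because $v^U$ is continuous on $[0,T)$.
By~\eqref{eq:ito},
\[
\E\,F_{\tau_k}(X_{\tau_k}^U)-\frac12\,\E\int_0^{\tau_k}\vert\dot U_t\vert^2\,dt
=F_0(x)-\frac12\,\E\int_0^{\tau_k}\vert\dot U_t-v_t^U\vert^2\,dt .
\]
Let $k\to\infty$, using~\eqref{eq:terminal} and bounded convergence for the
first term, and monotone convergence for the two integrals.
\end{proof}

\begin{lem}\label{lem:feedback}
There is a drift $U$ with $\E\Vert U\Vert_{\mathbb H}^2<\infty$ and
$\dot U_t=v_t^U$ for $t<T$.
\end{lem}
\begin{proof}
The equation
\[
d\Psi_t=\mathcal H(\Psi_t)\circ\bigl(dB_t+V(t,\Psi_t)\,dt\bigr),
\qquad\Psi_0=\phi,
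\]
is an equation with smooth vector fields for the pair $(t,\Psi_t)$ in the
manifold $N=(-\infty,T)\times\mathcal O(M)$. By~(A) it has a maximal solution
on $[0,\zeta)$, where $\zeta\leq T$. Exhaust $N$ by relatively compact open
sets containing $(0,\phi)$, and let $\tau_k\uparrow\zeta$ be the exit times.
Put $u_t=V(t,\Psi_t)$ for $t<\zeta$ and $u_t=0$ for $t\geq\zeta$.

The computation~\eqref{eq:ito} is local, so it applies to $\Psi$ on
$[0,\tau_k]$, with $u$ in the role of both $\dot U$ and $v^U$. As $u$ is
bounded on that interval,
\[
\frac12\,\E\int_0^{\tau_k}\vert u_t\vert^2\,dt
=\E\,F_{\tau_k}(\pi(\Psi_{\tau_k}))-F_0(x)\leq\sup f-F_0(x).
\]
By monotone convergence, $U_t=\int_0^tu_s\,ds$ is a drift with
$\E\Vert U\Vert_{\mathbb H}^2<\infty$. Now $\Psi$
solves~\eqref{eq:development} up to each $\tau_k$, so $\Psi=\Phi^U$ on
$[0,\zeta)$. By Lemma~\ref{lem:null}, $\Phi^U$ is defined and continuous on
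$[0,T]$. On the event $\{\zeta<T\}$ the pair $(t,\Psi_t)$ would thus remain
in the compact subset $[0,\zeta]\times\Phi^U([0,T])$ of $N$, contrary to~(A).
Hence $\zeta=T$ almost surely, and $u=v^U$ on $[0,T)$.
\end{proof}

Lehec's theorem follows.

\begin{thm}\label{thm:main}
Let $\phi\in\mathcal O(M)$ and $x=\pi(\phi)$. Every Borel function
$f\colon M\to\R$ bounded from below satisfies
\[
\log P_T(\e^f)(x)=\sup_U J_f(U),
\]
where $U$ ranges over all drifts. If $f$ is bounded, the supremum is attained.
\end{thm}
\begin{proof}
If $f$ is bounded, Lemma~\ref{lem:square} gives $J_f(U)\leq\log P_T(\e^f)(x)$,
with equality for the drift of Lemma~\ref{lem:feedback}. In general, by
monotone convergence,
\[
\log P_T(\e^f)(x)=\sup_k\sup_UJ_{f\wedge k}(U)
=\sup_U\sup_kJ_{f\wedge k}(U)=\sup_UJ_f(U).\qedhere
\]
\end{proof}

\begin{rem}
The convention on drifts of infinite mean energy is forced, already for
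$M=\R$, $x=0$ and $T=1$. To see this, let $f(0)=0$ and
\[
\e^{f(y)}=1+\sum_{k\geq1}k^{-2}\exp\left(k-\e^k\vert y\vert\right),
\qquad y\neq0 .
\]
Then $f\geq0$ and $P_1(\e^f)(0)<\infty$. Let $Y$ be the Brownian bridge given
by $Y_0=0$ and $dY_t=dB_t+u_t\,dt$, where $u_t=-Y_t/(1-t)$. Put
$L_t=\int_0^tu_s\,dB_s$. By It\^o's formula,
\[
a_t:=-\frac12\log(1-t)-\frac{Y_t^2}{2(1-t)}=L_t+\frac12[L]_t .
\]
Since $Y_1=0$, Lemma~\ref{lem:null}, applied to $\int u\,dt$ stopped at any
finite level of energy, shows that $[L]_t\to\infty$ as $t\uparrow1$. Fix
$K\geq1$. As $L$ is a time--changed Brownian motion, the law of the iterated
logarithm shows that
\[
\tau=\inf\{t\colon L_t\geq K+2\log(1+\vert a_t\vert)\}
\]
is almost surely less than $1$. So $U_t=\int_0^{t\wedge\tau}u_s\,ds$ is a
drift, and $X_1^U=Y_\tau+\sqrt{1-\tau}\,\xi$ with $\xi$ standard Gaussian.
The bound $\vert z\vert\e^{-z^2/2}\leq1$ gives
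$\e^{a_\tau}\vert X_1^U\vert\leq1+\vert\xi\vert$. Keeping only the term
$k=\lfloor a_\tau\rfloor\geq1$ of the series, we obtain
\[
f(X_1^U)-\frac12\Vert U\Vert_{\mathbb H}^2
\geq\bigl(a_\tau-2\log a_\tau-2-\vert\xi\vert\bigr)-(a_\tau-L_\tau)
\geq K-2-\vert\xi\vert .
\]
The left--hand side has a well--defined expectation, which is at least $K-3$.
Without the convention the supremum in~\eqref{eq:main} would therefore be
infinite.
\end{rem}

\section{The spherical Brascamp--Lieb inequality}
The first application in~\cite{lehec} is the following inequality of Carlen,
Lieb and Loss~\cite{carlen}. We keep the outline of Lehec's proof. The exact
remainder in Lemma~\ref{lem:square} replaces his use of the Jacobi diffusion
and of a second variational formula for it.

\begin{thm}
Let $\sigma_n$ be the uniform probability measure on $\mathbb S^n$. For Borel
functions $g_1,\dotsc,g_{n+1}\colon[-1,1]\to[0,\infty)$,
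\[
\int_{\mathbb S^n}\prod_{i=1}^{n+1}g_i(y_i)\,\sigma_n(dy)
\leq\prod_{i=1}^{n+1}\left(\int_{\mathbb S^n}g_i(y_i)^2\,\sigma_n(dy)\right)^{1/2}.
\]
\end{thm}
\begin{proof}
For $y\in\mathbb S^n$, let $\Pi_i$ be the orthogonal projection of $y^\perp$
onto the span of $e_i-y_iy$. If $w\in y^\perp$, then
$(1-y_i^2)\vert\Pi_iw\vert^2=w_i^2$. As in~\cite[Lemma~5]{lehec}, this gives
\begin{equation}\label{eq:frame}
\sum_i\vert\Pi_iw\vert^2\leq\sum_i\left(w_i^2+y_i^2\vert w\vert^2\right)
=2\vert w\vert^2 .
\end{equation}
By truncation we may assume that the functions $f_i(y)=\log g_i(y_i)$ are
bounded. Let $U$ be an optimal drift for $f=\sum_if_i$, and put
$w_t=\Phi_t^U\dot U_t$. The function $P_{T-t}(\e^{2f_i})$ is invariant under
the orthogonal maps fixing $e_i$, so its gradient at each point lies in the
range of $\Pi_i$. Every $z$ in this range satisfies
$\vert w\vert^2-\vert w-z\vert^2\leq\vert\Pi_iw\vert^2$. Hence
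Lemma~\ref{lem:square}, applied to $2f_i$ and to the same drift $U$, gives
\[
\log P_T(\e^{2f_i})(x)\geq
\E\left[2f_i(X_T^U)-\frac12\int_0^T\vert\Pi_iw_t\vert^2\,dt\right],
\]
where $\Pi_i$ is taken at the point $X_t^U$. Summing and
using~\eqref{eq:frame}, we get
\[
\sum_i\log P_T(\e^{2f_i})(x)\geq2J_f(U)=2\log P_T(\e^f)(x).
\]
The horizon $T$ is arbitrary, and $P_Th(x)\to\int h\,d\sigma_n$ as
$T\to\infty$ for every bounded Borel $h$. The inequality follows.
\end{proof}

\section{The entropy formula}
Since the supremum is attained, the dual formula can be obtained by
differentiation. The next statement is proved in~\cite[Theorem~6]{lehec} for
Lipschitz densities bounded away from $0$, under a lower bound on the Ricci
curvature. Here we require the density to be bounded from above as well, and
we need no assumption of regularity or curvature.

\begin{thm}
Let $\nu=\delta_xP_T$, and let $\mu$ be a probability measure with density
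$\e^f$ with respect to $\nu$, where $f$ is bounded and Borel. The relative
entropy $\mathrm H(\mu\mid\nu)=\int f\,d\mu$ satisfies
\[
\mathrm H(\mu\mid\nu)=\min\left\{\frac12\,\E\Vert U\Vert_{\mathbb H}^2
\colon U\text{ is a drift and }X_T^U\text{ has law }\mu\right\}.
\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, the maximum of $J_f$ is $0$. If $X_T^U$ has law
$\mu$, then $J_f(U)=\mathrm H(\mu\mid\nu)-\frac12\E\Vert U\Vert_{\mathbb H}^2$.
It is therefore enough to check that $X_T^U$ has law $\mu$ when $U$ is a
maximizer. For bounded Borel $h$ and real $s$,
\[
\log\int_M\e^{f+sh}\,d\nu\geq J_{f+sh}(U)=s\,\E\,h(X_T^U),
\]
with equality at $s=0$. The derivatives of the two sides at $0$ must then
agree, that is, $\int h\,d\mu=\E\,h(X_T^U)$.
\end{proof}

\end{document}
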